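\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Hh}{{\mathbb H}^3}
\newcommand{\Gh}{\widehat G}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\PSLZ}{PSL(2,{\mathbb Z})}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{On limits of classical Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hidalgo and Maskit that the Schottky
groups in a small relative conical neighborhood of a sufficiently complicated
maximal noded Schottky group are non-classical. We first show that a maximal
noded Schottky group which is an algebraic limit of classical Schottky groups
has generators pairing disjoint open round discs. We then observe that such a
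group cannot be sufficiently complicated. Since nothing is assumed about the
manner of approach, the theorem holds for a full neighborhood.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Non-classical Schottky groups were discovered by Marden \cite{Marden}, through
a study of the limits of classical ones. These limits were studied further by
J{\o}rgensen, Marden and Maskit \cite{JMM}, and Yamamoto \cite{Yamamoto} found
explicit non-classical groups of genus $2$. Hidalgo and Maskit \cite{HM} gave a
construction that works in every genus $p\ge2$. They singled out the
``sufficiently complicated'' maximal noded Schottky groups, and their main
theorem \cite[Theorem 5.1]{HM} says that a small relative conical neighborhood
of such a group contains no classical group; see \cite{Hidalgo} for an
application in genus $3$. Our purpose is to give a simpler proof of this
theorem. The proof shows more: a sufficiently complicated group is not the
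algebraic limit of any sequence of classical Schottky groups.

The difficulty is that the classical generators can change along a convergent
sequence of groups. In \cite{HM} this is met by carrying the defining circles
back to the noded group with conformal maps, bounding their twisting at the
nodes, reducing to finitely many quadruples of parabolic fixed points, and
estimating cross-ratios. We use none of these steps. We forget the generators
and take the limit of the set of \emph{all} translates of the defining circles.
This is an invariant family of circles, no two of which cross. A circle of
diameter greater than $2$ crosses its image under $z\mapsto z+2$, and this one
remark, applied at the parabolic fixed points, shows that the relevant limiting
circles are isolated. They are then the edges of a tree on which the limit
group acts freely, and the tree supplies generators pairing round discs.

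Some of the ingredients have earlier sources. The final contradiction, that two
distinct non-crossing circles cannot share two parabolic fixed points, is the
observation with which \cite{HM} begins. The use of the level $2$ congruence
group to restrict the position of a line also comes from there: part (ii) of
our Proposition \ref{prop:modular} plays the role of
\cite[Propositions 4.1 and 4.2]{HM}. Part (iii) is a form of the known fact
that complete simple geodesics on the thrice punctured sphere end at punctures.
We prove it by the familiar link between simple geodesics and Diophantine
approximation (see \cite{BLS,Haas}). From \cite{HM} we assume only the
definitions.

%%%%%%%%%%%%%%%%%%%%%%
\section{Classical groups and maximal noded groups}

\subsection{Circles and planes}
A \emph{circle} is a round circle on $\Ch$, and a \emph{line} is a circle
through $\infty$. Each circle $C$ bounds a hyperbolic plane $P(C)$ in the upper
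half-space $\Hh$. The circles form a manifold, and those whose planes meet a
given compact subset of $\Hh$ form a compact set. Two circles \emph{cross} if
they meet in exactly two points; this is an open condition. Distinct circles
that do not cross share at most one point, and their planes are disjoint.

\subsection{Classical Schottky groups}\label{sec:classical}
Let $D_1,D_1',\ldots,D_p,D_p'$ be Jordan domains with disjoint closures, and
let $a_1,\ldots,a_p$ be M\"obius transformations with
\begin{equation}\label{eq:pair}
a_i(D_i)=\Ch\setminus\overline{D_i'},\qquad i=1,\ldots,p.
\end{equation}
The $a_i$ freely generate a \emph{Schottky group} $G$ of genus $p$. Its regular
set $\Omega(G)$ is connected, and $S=\Omega(G)/G$ is a closed surface of genus
$p$. The boundaries of the $2p$ domains, and also their $p$ projections to $S$,
are called a set of \emph{defining loops}.

The group is \emph{classical} if some set of defining loops consists of
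circles. In that case the planes over all translates of these circles are
disjoint and locally finite, and they cut $\Hh$ into the translates of a
fundamental polyhedron. No non-trivial element of $G$ preserves one of these
planes or one of these polyhedra (see \cite{MaskitBook}).

\subsection{Maximal noded Schottky groups}\label{sec:noded}
A \emph{noded Schottky group} is a free, geometrically finite Kleinian group.
Throughout, $\Gh$ is a \emph{maximal} one, of rank $p\ge2$. This means that
$\Gh$ is obtained from a Schottky group $G$ by pinching $3p-3$ disjoint simple
geodesics $L_j$ on $S=\Omega(G)/G$. We write $\Omega$ for the regular set of
$\Gh$, call its parabolic fixed points \emph{cusps}, and let $\Omega^+$ be the
union of $\Omega$ and the cusps. We use the following standard description of
these groups (see \cite{KMS,MaskitFree,MaskitPar}).

\begin{itemize}
\item[(a)] The set $\Omega$ is dense in $\Ch$. Each of its components is a
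round disc whose stabilizer is conjugate to $\Gamma(2)$, the level $2$
congruence subgroup of $\PSLZ$.
\item[(b)] There are finitely many orbits of cusps. Each cusp is a parabolic
fixed point for the stabilizers of exactly two components.
\item[(c)] Pinching is undone as follows. Remove from $\Omega$ two small
horodiscs at each cusp, one in each of these two components, and join the two
horocycles by a strip, all equivariantly. The resulting surface $\widetilde S$
is equivariantly homeomorphic to $\Omega(G)$. The middle lines of the strips
are the lifts of the $L_j$, and pinching collapses each of them to its cusp.
\end{itemize}

Since $\widetilde S$ is connected, any two components of $\Omega$ are joined by
a finite chain of components in which neighbors share a cusp. Hence $\Omega^+$
is a connected dense subset of $\Ch$. In particular, \emph{every circle meets
$\Omega^+$}.

The group $\PSLZ$ normalizes $\Gamma(2)$ and is transitive on its parabolic
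fixed points, which are the points of ${\mathbb Q}\cup\{\infty\}$. We can
therefore \emph{normalize at a cusp} $x$, that is, conjugate so that
$x=\infty$ and either chosen component at $x$ is the upper half-plane, with
stabilizer $\Gamma(2)$. The other component at $x$ is then a half-plane
$\Im z<-h$, with $h\ge0$.

\subsection{Sufficiently complicated groups}\label{sec:complicated}
Let $V_1,\ldots,V_p$ be defining loops on $S$. Pinching turns their lifts into
loops in $\Omega^+$. The set $V_1,\ldots,V_p$ is \emph{valid} if none of these
pinched lifts passes twice through the same cusp. The group $\Gh$ is
\emph{sufficiently complicated} \cite[Sections 3.2--3.4]{HM} if every valid set
has two distinct pinched lifts that run together through three successive
cusps, and then leave the next component at different cusps. We need only the
consequence that \emph{every valid set has two distinct pinched lifts with two
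cusps in common}.

\subsection{Relative conical neighborhoods}\label{sec:conical}
We say that $\Gh$ is the \emph{algebraic limit} of groups $G_n$ if there are
isomorphisms $\rho_n:\Gh\to G_n$ with $\rho_n(g)\to g$ for every $g\in\Gh$.

Fix a coordinate at each class of cusps in which the stabilizer is generated by
$z\mapsto z+1$. In (c), remove the horodiscs $|\Im z|>\alpha$, and take as the
strip the two walls and the top of the box
$\{(z,t)\in\Hh:|\Im z|\le\alpha,\ t\le\alpha\}$. Uniformizing $\widetilde S$
then gives a Schottky group $G^\alpha$. The \emph{relative conical
neighborhood} of $\Gh$ defined by $\alpha_0$ is the set of the $G^\alpha$ with
$\alpha>\alpha_0$ \cite[Section 2]{HM}. The construction is due to Maskit
\cite{MaskitFree}, who proved that the groups $G^\alpha$, suitably normalized,
converge algebraically to $\Gh$ as $\alpha\to\infty$. We use nothing else about
them.

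%%%%%%%%%%%%%%%%%%%%%%
\section{The limiting family of circles}

\begin{Prop}\label{prop:limit}
Suppose that $\Gh$ is an algebraic limit of classical Schottky groups. Then
there is a closed, $\Gh$-invariant set of circles $\F$ with the following
properties.
\begin{itemize}
\item[(i)] No two circles of $\F$ cross.
\item[(ii)] For every $q\in\Hh$ and every $g\ne1$ in $\Gh$, the geodesic
segment $[q,g(q)]$ meets $P(C)$ for some $C\in\F$.
\item[(iii)] A circle that is an isolated point of $\F$ has trivial stabilizer
in $\Gh$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $G_n=\rho_n(\Gh)$ be the classical groups, and let $\F_n$ be the set of all
$G_n$-translates of a set of defining circles for $G_n$. In a separable metric
space, every sequence of subsets has a subsequence whose upper and lower limits
agree \cite[\S29]{Kuratowski}. So we may assume that there is a closed set of
circles $\F$ such that every $C\in\F$ is the limit of a sequence $C_n\in\F_n$,
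and every accumulation point of any sequence $C_n\in\F_n$ lies in $\F$.

If $C_n\to C$, then $\rho_n(g)(C_n)\to g(C)$, so $\F$ is invariant. Property
(i) holds because crossing is an open condition.

The segment $[q,\rho_n(g)(q)]$ meets the plane of some $C_n\in\F_n$, since
otherwise $\rho_n(g)$ would preserve one of the polyhedra of Section
\ref{sec:classical}. These planes all meet a fixed compact set, so the $C_n$
have an accumulation point, and its plane meets $[q,g(q)]$. This is (ii).

For (iii), let $U$ be a compact neighborhood of $C$ with $U\cap\F=\{C\}$. The
sets $A_n=U\cap\F_n$ are finite, and non-empty for large $n$. They shrink to
$C$, as they can accumulate only in $U\cap\F$. If $g(C)=C$, then the sets
$\rho_n(g)(A_n)\subset\F_n$ also shrink to $C$, so for large $n$ they lie in
$U$. Thus $\rho_n(g)$ permutes the finite set $A_n$. Some positive power of
$\rho_n(g)$ then preserves a circle of $\F_n$, and so is trivial. Since $G_n$
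is free, $g=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Inequalities for the level 2 congruence group}

\begin{Prop}\label{prop:modular}
Let $C$ be a circle that crosses none of its $\Gamma(2)$-translates.
\begin{itemize}
\item[(i)] For every $M\in\PSLZ$, either $M(C)$ is a line, or its Euclidean
diameter is at most $2$.
\item[(ii)] $C$ is not the line $\Im z=1/4$. If $C$ is a non-horizontal line,
then it meets ${\mathbb R}$ at a point of $\frac12{\mathbb Z}$.
\item[(iii)] If $C$ crosses ${\mathbb R}\cup\{\infty\}$, then both points of
intersection lie in ${\mathbb Q}\cup\{\infty\}$.
\end{itemize}
\end{Prop}

\begin{proof}
Since $\Gamma(2)$ is normal in $\PSLZ$, the circle $M(C)$ does not cross its
image under $z\mapsto z+2$. This gives (i).

The map $-1/z$ takes the line $\Im z=1/4$ to a circle of diameter $4$, which
(i) forbids. Let $C$ be a non-horizontal line through a real point
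$u\notin\frac12{\mathbb Z}$, and choose an integer $m$ with $0<|u-m|<1/2$. The
map $-1/(z-m)$ takes $C$ to a bounded circle through $0$ and $-1/(u-m)$, again
contrary to (i). This proves (ii).

In (iii), we may assume by (ii) that the points of intersection, $u$ and $v$,
are both finite. Suppose that $u$ is irrational. By Hurwitz's theorem
\cite[Theorem 193]{HW}, there are reduced fractions $r/s\to u$ with
$|u-r/s|<1/(\sqrt5\,s^2)$; we may assume that $r/s\ne v$. Choose $M\in\PSLZ$
with its pole at $r/s$. Then $M(C)$ is not a line, so
$$2\ \ge\ |M(u)-M(v)|=\frac{|u-v|}{s^2\,|u-r/s|\,|v-r/s|}
\ >\ \sqrt5\,\frac{|u-v|}{|v-r/s|}.$$
The right side tends to $\sqrt5>2$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Round discs for the limit group}

In this section $\Gh$ is an algebraic limit of classical Schottky groups, and
$\F$ is the family given by Proposition \ref{prop:limit}. Whenever we normalize
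at a cusp, Proposition \ref{prop:modular} applies to every circle of $\F$.

\subsection{Circles through a cusp}

\begin{Prop}\label{prop:cusp}
Normalize at a cusp. Then the lines in $\F$ are parallel and non-horizontal,
there are at most four of them modulo $z\mapsto z+2$, and each is an isolated
point of $\F$.
\end{Prop}

\begin{proof}
Let $g(z)=z+2$, and let $q\in\Hh$ be the point at height $2$ above $i/4$. The
segment $[q,g(q)]$ lies above the line $\Im z=1/4$, at height at least $2$. It
meets the plane of some $C_0\in\F$. By Proposition \ref{prop:modular}(i), the
planes of the bounded circles of $\F$ have height at most $1$. Hence $C_0$ is a
line containing a finite point with $\Im z=1/4$. By Proposition
\ref{prop:modular}(ii), it is not horizontal.

Every line in $\F$ is parallel to $C_0$, since it does not cross $C_0$. It is
therefore determined by the point where it meets ${\mathbb R}$, and this point
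lies in $\frac12{\mathbb Z}$. So these lines form a discrete set, with at most
four of them modulo $g$. The other circles of $\F$ have diameter at most $2$,
and so cannot accumulate at a line.
\end{proof}

\subsection{Planes meeting the convex hull}
Let $K\subset\Hh$ be the closed convex hull of the limit set of $\Gh$. For each
component $\Delta$ of $\Omega$, the set $K$ contains $P(\partial\Delta)$ and is
disjoint from the open half-space over $\Delta$. Let $\E$ be the invariant set
of those $C\in\F$ for which $P(C)$ meets $K$.

\begin{Prop}\label{prop:chain}
Every $C\in\E$ is isolated in $\F$ and has trivial stabilizer. It is the union
of finitely many cusps and finitely many arcs, each of which runs across a
component of $\Omega$ from one cusp to another.
\end{Prop}

\begin{proof}
Suppose that $C$ contains no cusp. Since every circle meets $\Omega^+$, it
meets a component $\Delta$. By Proposition \ref{prop:modular}(iii), it does not
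cross $\partial\Delta$. Then $P(C)$ lies in the open half-space over $\Delta$
and misses $K$, a contradiction. So $C$ contains a cusp. It is isolated by
Proposition \ref{prop:cusp}, and has trivial stabilizer by Proposition
\ref{prop:limit}(iii).

By (b) and Proposition \ref{prop:cusp}, there are finitely many orbits of pairs
consisting of a circle of $\F$ and a cusp on it. Distinct cusps on $C$ give
inequivalent pairs, because $C$ has trivial stabilizer. Hence $C$ contains
finitely many cusps. On leaving one of them, in either direction, $C$ enters a
component and crosses its boundary circle, by Proposition \ref{prop:cusp}. It
leaves that component at another cusp, by Proposition \ref{prop:modular}(iii).
\end{proof}

\subsection{The dual tree}
We use the following form of the theorem on free actions on trees
\cite[I.3.1 and I.3.3]{Serre}. Suppose that a group acts on a tree, and that no
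non-trivial element preserves a vertex or an edge. Then there is a subtree
$T_0$ containing exactly one vertex from each orbit, and there is a free basis
$\{a_i\}$ of the group, such that the edges leaving $T_0$ are exactly the
following: for each $i$, one edge to $a_i(T_0)$ and one edge to
$a_i^{-1}(T_0)$.

\begin{Prop}\label{prop:discs}
There are free generators $a_1,\ldots,a_p$ of $\Gh$, and disjoint open round
discs $D_1,D_1',\ldots,D_p,D_p'$ bounded by circles of $\E$, which satisfy
\eqref{eq:pair}.
\end{Prop}

\begin{proof}
The planes of $\E$ are disjoint. Only finitely many of them meet a given
compact subset of $K$, since the corresponding circles form a compact set of
isolated points of $\F$. Each has points of $K$ on both sides, since it crosses
some $P(\partial\Delta)\subset K$. So these planes cut $K$ into convex pieces,
and each convex set $P(C)\cap K$ borders exactly two pieces.

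Let $T$ be the graph with a vertex for each piece and an edge for each
$C\in\E$. It is connected, because a segment in $K$ meets finitely many of the
planes, and every edge separates it. Hence $T$ is a tree, on which $\Gh$ acts.
An element $g\ne1$ preserves no edge, by Proposition \ref{prop:chain}. If it
preserved a piece, then for $q$ in that piece the segment $[q,g(q)]$ would stay
in the piece, and so would meet no plane of $\F$. This is excluded by
Proposition \ref{prop:limit}(ii).

Now take $T_0$ and the basis $\{a_i\}$ as above; the basis has $p$ elements.
Let $C_i$ and $C_i'=a_i(C_i)$ be the edges from $T_0$ to $a_i^{-1}(T_0)$ and to
$a_i(T_0)$, respectively. Let $D_i$ and $D_i'$ be the open discs they bound on
the side away from $T_0$. Each of the $2p$ planes lies on the $T_0$ side of all
the others, so the discs are disjoint. Finally, $a_i$ maps the side of $P(C_i)$
containing $a_i^{-1}(T_0)$ onto the side of $P(C_i')$ containing $T_0$, which
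is \eqref{eq:pair}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Neighborhoods without classical groups}

\begin{Thm}\label{thm:main}
A sufficiently complicated maximal noded Schottky group $\Gh$ is not an
algebraic limit of classical Schottky groups. In particular, for all large
$\alpha_0$, the relative conical neighborhood of $\Gh$ defined by $\alpha_0$
contains no classical Schottky group.
\end{Thm}

\begin{proof}
If $\Gh$ were such a limit, Lemma \ref{lem:valid} below would give a valid set
of defining loops whose distinct pinched lifts never have two cusps in common.
This contradicts the definition in Section \ref{sec:complicated}. If the second
statement failed, there would be classical groups $G^{\alpha_n}$ with
$\alpha_n\to\infty$, and $\Gh$ would be their algebraic limit, by Section
\ref{sec:conical}.
\end{proof}

It remains to translate Proposition \ref{prop:discs} into the language of valid
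loops.

\begin{Lem}\label{lem:valid}
If $\Gh$ is an algebraic limit of classical Schottky groups, then it has a
valid set of defining loops such that any two distinct pinched lifts have at
most one cusp in common.
\end{Lem}

\begin{proof}
Let $\mathcal C\subset\E$ be the set of translates of the $2p$ circles of
Proposition \ref{prop:discs}. Each $C\in\mathcal C$ is a finite chain of arcs,
as in Proposition \ref{prop:chain}, and these arcs lie in different components.
Replace each arc by the hyperbolic geodesic of its component with the same
endpoints. Two distinct circles of $\mathcal C$ do not cross, so their pairs of
endpoints on the boundary of a component are not equal and do not separate each
other. Hence all these geodesics are disjoint. They fall into finitely many
orbits, so we can take the horodiscs in (c) so small that each meets only the
geodesics ending at its cusp.

The circles of $\mathcal C$ through a cusp are parallel non-horizontal lines,
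once we normalize there. Their geodesics therefore arrive at the two edges of
the corresponding strip in the same order. Join matching ends, equivariantly,
by disjoint arcs crossing the middle line of the strip once. This turns the
circles $C\in\mathcal C$ into disjoint simple loops $\widetilde C$ on
$\widetilde S$, which we identify with $\Omega(G)$.

A disc $D$ bounded by $C$ turns into a side of $\widetilde C$: in each
truncated component $\Delta$ keep the interior of the hyperbolic convex hull of
$D\cap\partial\Delta$, and in each strip keep the part joining these sets. This
rule is equivariant; it takes disjoint discs to disjoint sides, and the two
discs bounded by $C$ to the two sides of $\widetilde C$. So
$\widetilde C_1,\ldots,\widetilde C_p'$ bound disjoint Jordan domains, which
are paired as in \eqref{eq:pair} by the generators of $G$ corresponding to the
$a_i$. That is, they are defining loops for $G$.

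The lifts of their projections to $S$ are the loops $\widetilde C$,
$C\in\mathcal C$. After pinching, $\widetilde C$ passes once through each cusp
on $C$, and through no other cusp. Hence this set of defining loops is valid.
Since distinct circles of $\mathcal C$ share at most one point, distinct
pinched lifts share at most one cusp.
\end{proof}

\begin{Remark}
Proposition \ref{prop:discs} has a converse. Given disjoint open round discs
and generators satisfying \eqref{eq:pair}, choose M\"obius transformations
$s_i,s_i'$ near the identity with $s_i(\overline{D_i})\subset D_i$ and
$s_i'(\overline{D_i'})\subset D_i'$. Then the $s_i'a_is_i^{-1}$ are classical
Schottky generators. So a maximal noded Schottky group is a limit of classical
groups if and only if it is a classical $T$-Schottky group in the sense of
Gilman and Waterman \cite{GW}. We do not assert that it is neoclassical in the
sense of \cite{HM}, since we have not excluded tangencies inside $\Omega$.
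\end{Remark}

\begin{Remark}
By Proposition \ref{prop:cusp}, the loops on $S$ constructed in Lemma
\ref{lem:valid} cross each $L_j$ at most four times in all. So the conclusion
of Theorem \ref{thm:main} holds for every maximal noded Schottky group whose
complexity, as defined in \cite[Section 3.3]{HM}, is at least $5$. The
corresponding bound in \cite{HM} is $11$.
\end{Remark}

\end{document}
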